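\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bbm}
\numberwithin{equation}{section}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\Der}{{\rm Der}}
\newcommand{\1}{\mathbbm 1}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\X}{{\rm X}}
\newcommand{\A}{\mathscr A}
\newcommand{\rmC}{{\rm C}}
\newcommand{\LIP}{{\rm LIP}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\spt}{{\rm spt}}
\newcommand{\BVH}{{\rm BV}_{\rm H}}
\newcommand{\BVW}{{\rm BV}_{\rm W}}
\renewcommand{\div}{{\rm div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
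\newtheorem{definition}[theorem]{Definition}

\title[Density of good Lipschitz algebras in BV]{An elementary proof of the density of \\ good Lipschitz algebras in metric BV spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Given a complete metric measure space and an algebra \(\A\) of bounded Lipschitz functions that approximates the
truncated distance functions, Pasqualetto and Sodini proved that the BV spaces defined from \(\A\) by relaxation
and by derivations both agree with the standard one, with the same total variations. We give a short,
self-contained proof of this theorem. Every bounded locally Lipschitz function with integrable slope is
approximated explicitly, by a cut-off followed by finite maxima of cones, and the required derivations come
directly from the Hahn--Banach theorem. No curves, flows or normed modules are used. The argument also shows
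that the hypothesis on \(\A\) is equivalent to its density in energy in the Sobolev space \({\rm H}^{1,1}\).
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{General overview}
Functions of bounded variation on a metric measure space \((\X,\sfd,\mm)\) can be defined by relaxing the
integral of the slope of locally Lipschitz functions, following Miranda Jr.\ \cite{Mir}, or by integrating by
parts against derivations, following Di Marino \cite{DM,DMPhD}. In concrete spaces one would like to use only
regular test functions, such as smooth or cylinder functions. Pasqualetto and Sodini \cite{PS} therefore attached
two spaces to an algebra \(\A\) of test functions, \(\BVH(\X;\A)\) by relaxation and \(\BVW(\X;\A)\) by derivations.
Their main result \cite[Theorem 4.10]{PS} concerns complete spaces and \emph{good} algebras, those which
approximate the truncated distance functions with slope at most \(1\) in a weak \(L^1\) sense. It states that
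\[
\BVH(\X;\A)=\BVH(\X)=\BVW(\X;\A)=\BVW(\X;\LIP_b(\X)),
\]
and that all the associated total variations and total variation measures coincide.
The aim of this note is to prove this result, under the same hypotheses, by elementary means.

\subsection{Contents of the paper}
Sections \ref{s:prelim} and \ref{s:spaces} collect the definitions. The proof occupies Section \ref{s:equiv}
and has three ingredients.
\begin{itemize}
\item \emph{Cones.} A bounded Lipschitz function \(f\) is a limit of finite maxima of cones, whose slope near
the vertex is almost the local Lipschitz constant of \(f\). Since the cone attaining the maximum at a point
eventually has its vertex nearby, \(\lip_a(f)\) is a relaxed \(\A\)-slope of \(f\) (Proposition \ref{prop:cones}).
\item \emph{A cut-off.} On a complete space, a bounded locally Lipschitz function becomes globally Lipschitz
when multiplied by a suitable cut-off of arbitrarily small energy (Lemma \ref{lem:cutoff}).
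\item \emph{Duality.} Every continuous linear functional lying below the energy is the divergence of a derivation
of norm at most \(1\) (Proposition \ref{prop:HB}).
\end{itemize}
The first two identify the spaces defined by relaxation. The third brings in the spaces defined by derivations,
and the result of \cite{PS} follows (Theorem \ref{thm:main}). Only textbook measure theory and functional analysis
are used. The statement of the theorem presupposes the classical fact that the relaxed total variation is a
measure. For completeness, we prove this in Appendix \ref{app:measure}.

As a by-product, \(\A\) is good if and only if \({\rm H}^{1,1}(\X;\A)={\rm H}^{1,1}(\X)\) with the same relaxed slopes
(Corollary \ref{cor:H11}). This confirms, in its isometric form, a guess made in \cite[Section 1.3]{PS}.
The question about \emph{weakly good} algebras raised there is not addressed.

\subsection{Comparison with the previous literature}
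For Sobolev spaces of exponent \(p\in(1,\infty)\), the density of subalgebras was proved by Savar\'e \cite{Sav} and
by Fornasier, Savar\'e and Sodini \cite{FSS} with Hopf--Lax techniques. For BV, the proof in \cite{PS} is the only
one we know of. It differs from ours in three main respects.
\begin{itemize}
\item To pass from locally to globally Lipschitz functions, it invokes the equivalence with the BV space defined
by test plans \cite{AD,DMPhD}, a substantial theorem based on gradient flows and optimal transport. The recent
and more general equivalence theorem of Ambrosio, Pasqualetto and Shanmugalingam \cite{APS} also reaches
this point through test plans. Here Lemma \ref{lem:cutoff} suffices.
\item To pass from \(\LIP_b(\X)\) to \(\A\), it extends every derivation from \(\A\) to \(\LIP_b(\X)\), using a
weak\(^*\) continuity criterion adapted from \cite{AILP}. Proposition \ref{prop:cones} makes this extension unnecessary.
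\item To produce derivations, it constructs a cotangent module in the sense of \cite{Gig} and computes a Fenchel
conjugate through the adjoint of the differential. Proposition \ref{prop:HB} replaces this construction.
\end{itemize}

Several of our tools have antecedents. The closed convex set of pairs formed by a function and a relaxed slope,
and the rule for maxima in Lemma \ref{lem:max}, are known for \(p>1\) \cite{Sav,FSS}. Maxima of cones go back to
McShane \cite{McS}. They appear in \cite[Proposition 4.4]{PS}, where they give a bound by the global Lipschitz
constant, and piecewise distance functions were used for approximation by Cheeger \cite{Ch}. The idea of
bending the cones so that they record local Lipschitz constants comes from the extension theorem of Di Marino,
Gigli and Pratelli \cite{DGP}. Lemma \ref{lem:cutoff} is modelled on proofs of the tightness of capacities, as in
R\"ockner and Schmuland \cite{RS}, and is related to the penalisation outside compact sets used by
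Eriksson-Bique \cite{EB}. The convex duality strategy is that of \cite{LP,PS}, and the deduction of the Leibniz
rule from a pointwise bound is in the spirit of \cite{Gig}. Finally, Step 3 of the proof of Theorem \ref{thm:main}
is a shortened form of the limiting argument in \cite{DM} and \cite[Lemma 3.15]{PS}.

\section{Preliminaries}\label{s:prelim}
\subsection{Metric/measure spaces}
Throughout, \((\X,\sfd,\mm)\) is a \textbf{metric measure space} in the sense of \cite{PS}: \((\X,\sfd)\) is a
metric space, possibly non-separable, and \(\mm\geq0\) is a finite Radon measure. We disregard the trivial case
\(\mm=0\). The support \(\spt(\mm)\) is closed, separable and of full measure. We write \(\mathcal M(\X)\) for the
finite signed Radon measures with the total variation norm, \(B_r(x)\) for open balls, and
\(\sfd_x\coloneqq\sfd(x,\cdot)\).

We shall use two standard facts on finite non-negative Borel measures, see \cite{Bog}. On a complete separable
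metric space they are all Radon (Ulam's theorem). On any metric space, if \(\mu_n(\X)\to\mu(\X)\) and
\(\mu(U)\leq\liminf_n\mu_n(U)\) for all open sets \(U\), then \(\int h\,\d\mu_n\to\int h\,\d\mu\) for all bounded
continuous \(h\) (the Portmanteau theorem).

Let \(\Lip(u;E)\) be the Lipschitz constant of \(u\) on \(E\). The \textbf{asymptotic slope} of a locally Lipschitz
function is the upper semicontinuous function \(\lip_a(u)(x)\coloneqq\inf_{r>0}\Lip(u;B_r(x))\). At each point it
is a seminorm in \(u\) that vanishes on constants, and the mean value theorem gives
\begin{equation}\label{eq:chain}
\lip_a(\Phi(u,v))\leq|\partial_1\Phi(u,v)|\,\lip_a(u)+|\partial_2\Phi(u,v)|\,\lip_a(v)
\quad\text{ for every }\Phi\in\rmC^1(\R^2).
\end{equation}
We denote by \(\LIP_b(\X)\) the algebra of bounded Lipschitz functions, and by \(\LIP_\star(\X)\) the larger algebra
of bounded locally Lipschitz functions \(u\) with \(\lip_a(u)\in L^1(\mm)\). The letter \(\A\) always stands for a
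subalgebra of \(\LIP_\star(\X)\) that is \textbf{unital} and \textbf{separating}, i.e.\ contains the constants and
separates the points of \(\X\). The following fact is well known, cf.\ \cite[Lemma 2.1.27]{Sav}.

\begin{lemma}\label{lem:SW}
The algebra \(\A\) is dense in \(L^1(\nu)\) for every finite Radon measure \(\nu\geq0\). In particular, an element of
\(\mathcal M(\X)\) is determined by the integrals of the functions in \(\A\).
\end{lemma}
\begin{proof}
It is enough to approximate a continuous \(\varphi\colon\X\to[-1,1]\). Take a compact set \(K\) with
\(\nu(\X\setminus K)\leq\varepsilon\) and, by the Stone--Weierstrass theorem, \(u\in\A\) with
\(|u-\varphi|\leq\varepsilon\) on \(K\). If the polynomial \(p\) is \(\varepsilon\)-close to \(t\mapsto(t\wedge1)\vee(-1)\)
on the range of \(u\), then \(|p(u)-\varphi|\) is at most \(2\varepsilon\) on \(K\) and at most \(2+\varepsilon\) on \(\X\).
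\end{proof}

\subsection{Lipschitz derivations}
We need derivations only for algebras \(\A\subseteq\LIP_b(\X)\).
\begin{definition}[Derivations with divergence]
We denote by \(\Der^\infty_\infty(\X;\A)\) the space of linear maps \(b\colon\A\to L^1(\mm)\) for which there are
\(G,\div(b)\in L^\infty(\mm)\), with \(G\geq0\), such that for all \(u,v\in\A\)
\[
b(uv)=u\,b(v)+v\,b(u),\qquad|b(u)|\leq G\,\lip_a(u),\qquad\int b(u)\,\d\mm=-\int u\,\div(b)\,\d\mm.
\]
The \(\mm\)-a.e.\ least such \(G\) is denoted by \(|b|_\A\), and \(\|b\|\coloneqq\||b|_\A\|_{L^\infty(\mm)}\).
\end{definition}
The divergence is unique by Lemma \ref{lem:SW}. If \(h\in\A\), then the Leibniz rule shows that \(hb\) belongs to
\(\Der^\infty_\infty(\X;\A)\), with \(\div(hb)=h\,\div(b)+b(h)\).

\section{Metric \texorpdfstring{\({\rm BV}\) and \({\rm H}^{1,1}\)}{BV and H11} spaces}\label{s:spaces}
The spaces below are those of \cite[Section 3]{PS}. In the notation for the spaces defined by relaxation,
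the algebra is omitted when it is \(\LIP_\star(\X)\).

\subsection{The space \texorpdfstring{\(\BVH\)}{BVH}}
\begin{definition}[BV by relaxation]
For \(f\in L^1(\mm)\) we set
\[
\|{\bf D}f\|_{*,\A}\coloneqq\inf\bigg\{\liminf_{n\to\infty}\int\lip_a(f_n)\,\d\mm\;\bigg|\;
\A\ni f_n\to f\text{ in }L^1(\mm)\bigg\},
\]
and \(\BVH(\X;\A)\) is the set of functions for which this quantity is finite.
\end{definition}
The functional \(f\mapsto\|{\bf D}f\|_{*,\A}\) is sublinear. By a diagonal argument, it is lower semicontinuous on
\(L^1(\mm)\) and the infimum is attained. For \(f\in\BVH(\X)\) and \(U\subseteq\X\) open, let
\begin{equation}\label{eq:local_tv}
|{\bf D}f|_*(U)\coloneqq\inf\bigg\{\liminf_{n\to\infty}\int_U\lip_a(f_n)\,\d\mm\;\bigg|\;
\LIP_\star(U)\ni f_n\to f\text{ in }L^1(\mm|_U)\bigg\}.
\end{equation}
This set function extends to a finite Borel measure \(|{\bf D}f|_*\) of total mass \(\|{\bf D}f\|_*\), called the
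\textbf{total variation measure} of \(f\); see \cite{Mir,AD} or Appendix \ref{app:measure}.

\subsection{The space \texorpdfstring{\({\rm H}^{1,1}\)}{H11}}
\begin{definition}[Relaxed slopes]
A function \(G\in L^1(\mm)\) is a \textbf{relaxed \(\A\)-slope} of \(f\in L^1(\mm)\) if there are \(f_n\in\A\) such that
\(f_n\to f\) in \(L^1(\mm)\) and \(\lip_a(f_n)\) converges weakly in \(L^1(\mm)\) to a function not exceeding \(G\).
The functions admitting a relaxed \(\A\)-slope form the space \({\rm H}^{1,1}(\X;\A)\).
\end{definition}
It is more convenient to work with strong limits. We define
\[
\Gamma_\A\coloneqq\text{the closure in }L^1(\mm)\times L^1(\mm)\text{ of }
\big\{(u,G)\;\big|\;u\in\A,\ G\geq\lip_a(u)\ \mm\text{-a.e.}\big\}.
\]
The following properties pass immediately to the closure. If \((u,F),(v,G)\in\Gamma_\A\) and \(s,t,c\in\R\), then
\begin{equation}\label{eq:linear}
(su+tv+c,H)\in\Gamma_\A\quad\text{ for every }H\in L^1(\mm)\text{ with }H\geq|s|F+|t|G,
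\end{equation}
and \(\|{\bf D}u\|_{*,\A}\leq\int F\,\d\mm\). In particular \(\Gamma_\A\) is convex, hence weakly closed by Mazur's
lemma. Therefore
\begin{equation}\label{eq:mazur}
(f,G)\in\Gamma_\A\quad\text{ whenever }G\text{ is a relaxed }\A\text{-slope of }f.
\end{equation}

\subsection{The space \texorpdfstring{\(\BVW\)}{BVW}}
\begin{definition}[BV by derivations]\label{def:bvw}
Let \(\A\subseteq\LIP_b(\X)\). A function \(f\in L^1(\mm)\) belongs to \(\BVW(\X;\A)\) if there is a bounded linear map
\({\bf L}_f\colon\Der^\infty_\infty(\X;\A)\to\mathcal M(\X)\) such that, for all \(b\in\Der^\infty_\infty(\X;\A)\) and \(h\in\A\),
\begin{equation}\label{eq:bvw}
{\bf L}_f(b)(\X)=-\int f\,\div(b)\,\d\mm,\qquad{\bf L}_f(hb)=h\,{\bf L}_f(b),\qquad
|{\bf L}_f(b)|(\X\setminus\spt(\mm))=0.
\end{equation}
We then denote by \(|{\bf D}f|_\A\) the least Borel measure that dominates \(|{\bf L}_f(b)|\) for all \(b\) with \(\|b\|\leq1\).
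\end{definition}
Since \eqref{eq:bvw} prescribes \(\int h\,\d{\bf L}_f(b)\) for all \(h\in\A\), the map \({\bf L}_f\) is unique by
Lemma \ref{lem:SW}.

\section{Equivalence results}\label{s:equiv}
\begin{definition}[Good algebra {\cite[Definition 4.1]{PS}}]
A unital separating subalgebra \(\A\) of \(\LIP_b(\X)\) is \textbf{good} if the constant \(1\) is a relaxed
\(\A\)-slope of \(\sfd_x\wedge r\) for all \(x\in\X\) and \(r>0\).
\end{definition}
The algebra \(\LIP_b(\X)\) is good, as one sees by taking constant sequences.

\subsection{Approximation by cones}
\begin{lemma}[Maxima]\label{lem:max}
Let \((u_1,G_1),\ldots,(u_k,G_k)\in\Gamma_\A\). Define \(H(y)\coloneqq G_i(y)\), where \(i\) is the first index that
maximises \(u_i(y)\). Then \((u_1\vee\ldots\vee u_k,H)\in\Gamma_\A\).
\end{lemma}
\begin{proof}
By induction, it suffices to consider two pairs \((u,F)\) and \((v,G)\). Let \(\theta\colon\R\to[0,1]\) be continuous
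and set \(\Theta(t)\coloneqq\int_0^t\theta\). We claim that
\begin{equation}\label{eq:softmax}
\big(u+\Theta(v-u),\;F+\theta(v-u)\,(G-F)\big)\in\Gamma_\A.
\end{equation}
By dominated convergence, this pair depends continuously on \((u,F,v,G)\in L^1(\mm)^4\). We may thus assume that
\(u,v\in\A\), \(F\geq\lip_a(u)\) and \(G\geq\lip_a(v)\). By the Weierstrass theorem, we may further assume that
\(\theta\) is a polynomial with values in \([0,1]\) on a compact interval containing \(0\) and the range of \(v-u\).
Then \(u+\Theta(v-u)\in\A\), and \eqref{eq:softmax} follows from \eqref{eq:chain}.

Now take \(\theta(t)=(nt^+)\wedge1\) in \eqref{eq:softmax} and let \(n\to\infty\). The pair converges in \(L^1(\mm)^2\) to
\((u\vee v,\,\1_{\{u\geq v\}}F+\1_{\{u<v\}}G)\), as required.
\end{proof}

\begin{proposition}\label{prop:cones}
If \(\A\) is good, then \((f,\lip_a(f))\in\Gamma_\A\) for every \(f\in\LIP_b(\X)\).
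\end{proposition}
\begin{proof}
Write \(\rho_x\coloneqq\sfd_x\wedge1\), so that \((\rho_x,1)\in\Gamma_\A\) by \eqref{eq:mazur}. As \(f\) is bounded and
Lipschitz, there is \(L\) with \(|f(x)-f(y)|\leq L\rho_x(y)\) for all \(x,y\in\X\). Fix \(r\in(0,1/2)\). For \(x\in\X\), set
\(\ell_x\coloneqq\Lip(f;B_{2r}(x))\leq L\) and
\[
\varphi_x\coloneqq f(x)-(\ell_x+r)\rho_x-2L(\rho_x-r)^+,\qquad G_x\coloneqq\ell_x+r+2L\,\1_{\{\rho_x>r\}}.
\]
Lemma \ref{lem:max}, applied to \((0,0)\) and \((\rho_x-r,1)\), and \eqref{eq:linear} give \((\varphi_x,G_x)\in\Gamma_\A\).
Moreover,
\begin{equation}\label{eq:below}
\varphi_x\leq f-r\rho_x\quad\text{ on }\X.
\end{equation}
Indeed, where \(\rho_x<2r\) we have \(f(x)-f\leq\ell_x\rho_x\), and elsewhere \(f(x)-f\leq L\rho_x\leq2L(\rho_x-r)\).

Let \((x_i)_i\) be a dense sequence in \(\spt(\mm)\) and put \(f_k\coloneqq\varphi_{x_1}\vee\ldots\vee\varphi_{x_k}\).
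Let \(z_k(y)\) be the first of the points \(x_1,\ldots,x_k\) whose cone attains this maximum at \(y\), and let
\(H_k(y)\coloneqq G_{z_k(y)}(y)\). Then \(0\leq H_k\leq3L+r\), and \((f_k,H_k)\in\Gamma_\A\) by Lemma \ref{lem:max}.

Fix \(y\in\spt(\mm)\). Since \(\varphi_x(y)\leq f(y)\) for all \(x\), and \(\varphi_x(y)\to f(y)\) as \(x\to y\), we have
\(f_k(y)\nearrow f(y)\). By \eqref{eq:below},
\[
r\rho_{z_k(y)}(y)\leq f(y)-f_k(y)\to0.
\]
Hence \(\sfd(z_k(y),y)<r\) for all large \(k\), and for such \(k\)
\[
H_k(y)=\ell_{z_k(y)}+r\leq\Lip(f;B_{3r}(y))+r\eqqcolon S_r(y).
\]
The function \(S_r\) is bounded and lower semicontinuous. By dominated convergence, the pairs
\((f_k,H_k\vee S_r)\in\Gamma_\A\) converge in \(L^1(\mm)^2\) to \((f,S_r)\), so \((f,S_r)\in\Gamma_\A\).
We conclude by observing that \(S_r\searrow\lip_a(f)\) as \(r\searrow0\).
\end{proof}

\subsection{From locally to globally Lipschitz functions}
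\begin{lemma}[Cut-off]\label{lem:cutoff}
Let \((\X,\sfd)\) be complete, \(f\colon\X\to\R\) bounded and locally Lipschitz, and \(\varepsilon>0\). Then there is a
Lipschitz function \(\chi\colon\X\to[0,1]\) such that \(\chi f\in\LIP_b(\X)\) and
\[
\int(1-\chi)\,\d\mm\leq\varepsilon,\qquad\int\lip_a(\chi)\,\d\mm\leq\varepsilon.
\]
\end{lemma}
\begin{proof}
For \(j\geq1\), choose a non-empty compact set \(K_j\) with \(\mm(\X\setminus K_j)\leq4^{-j}\varepsilon\). Define
\[
w_j\coloneqq\big(2^j\sfd(\cdot,K_j)-1\big)^+,\qquad\chi_n\coloneqq(1-w_1-\ldots-w_n)^+.
\]
Each \(w_j\) is \(2^j\)-Lipschitz and vanishes on a neighbourhood of \(K_j\). Thus both \(1-\chi_n\) and \(\lip_a(\chi_n)\)
are bounded by \(\sum_j2^j\1_{\X\setminus K_j}\), whose integral is at most \(\varepsilon\).

It remains to show that \(\chi_nf\) is Lipschitz for some \(n\). Suppose not, and let \(M\coloneqq\sup|f|\). Since
\[
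|(\chi_nf)(x)-(\chi_nf)(y)|\leq\chi_n(x)\,|f(x)-f(y)|+M\,|\chi_n(x)-\chi_n(y)|,
\]
for every \(n\) there are points \(x_n,y_n\) with
\begin{equation}\label{eq:bad}
\chi_n(x_n)>0,\qquad|f(x_n)-f(y_n)|>n\,\sfd(x_n,y_n).
\end{equation}
The first inequality gives \(\sfd(x_n,K_j)<2^{1-j}\) whenever \(n\geq j\). Hence the sequence \((x_n)_n\) is totally
bounded, and by completeness a subsequence converges to some \(x\in\X\). The second inequality gives
\(\sfd(x_n,y_n)\leq2M/n\), so \(y_n\to x\) along the same subsequence. As \(f\) is Lipschitz near \(x\), this
contradicts \eqref{eq:bad}.
\end{proof}

\begin{corollary}\label{cor:same}
If \((\X,\sfd)\) is complete and \(\A\) is good, then \((f,\lip_a(f))\in\Gamma_\A\) for all \(f\in\LIP_\star(\X)\).
\end{corollary}
\begin{proof}
Let \(M\coloneqq\sup|f|\) and let \(\chi\) be as in Lemma \ref{lem:cutoff}. Since
\(\lip_a(\chi f)\leq\lip_a(f)+M\lip_a(\chi)\), Proposition \ref{prop:cones} gives
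\((\chi f,\lip_a(f)+M\lip_a(\chi))\in\Gamma_\A\). This pair tends to \((f,\lip_a(f))\) as \(\varepsilon\to0\).
\end{proof}

\subsection{Construction of derivations}
\begin{proposition}\label{prop:HB}
Let \(\A\subseteq\LIP_b(\X)\), and let \(g\in L^\infty(\mm)\) satisfy \(\int ug\,\d\mm\leq\int\lip_a(u)\,\d\mm\) for all
\(u\in\A\). Then \(g=-\div(b)\) for some \(b\in\Der^\infty_\infty(\X;\A)\) with \(\|b\|\leq1\).
\end{proposition}
\begin{proof}
Let \(\mathcal V\) be the vector space of maps \(\X\ni x\mapsto V_x\in\A\) that take finitely many values, each on a
Borel set. We equip it with the seminorm
\[
q(V)\coloneqq\int\lip_a(V_x)(x)\,\d\mm(x).
\]
Write \(\1_E\otimes u\) for the map equal to \(u\) on \(E\) and to \(0\) elsewhere. By the Hahn--Banach theorem, the
functional \(\1_\X\otimes u\mapsto\int ug\,\d\mm\) extends to a linear map \(\Lambda\colon\mathcal V\to\R\) with \(|\Lambda|\leq q\).
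For \(u\in\A\), the set function \(E\mapsto\Lambda(\1_E\otimes u)\) is finitely additive and bounded in modulus by
\(\int_E\lip_a(u)\,\d\mm\). It is therefore a signed measure, with a density \(b(u)\) with respect to \(\mm\).
The map \(b\) is linear, and
\[
|b(u)|\leq\lip_a(u)\quad\mm\text{-a.e.},\qquad\int b(u)\,\d\mm=\int ug\,\d\mm.
\]
Only the Leibniz rule is left to check. Let \(u,v\in\A\). Since \(b\) vanishes on constants, for \(s,t\in\mathbb Q\)
we have
\[
|b(uv)-s\,b(v)-t\,b(u)|=\big|b\big((u-s)(v-t)\big)\big|\leq|u-s|\,\lip_a(v)+|v-t|\,\lip_a(u)\quad\mm\text{-a.e.}
\]
At every point \(x\) outside a single null set, the resulting inequality between the first and last terms holds
for all rational \(s,t\). Letting \((s,t)\to(u(x),v(x))\), we obtain \(b(uv)=u\,b(v)+v\,b(u)\) at \(x\).
\end{proof}

\subsection{The main theorem}
\begin{theorem}[Pasqualetto--Sodini]\label{thm:main}
Let \((\X,\sfd,\mm)\) be a metric measure space with \((\X,\sfd)\) complete, and let \(\A\subseteq\LIP_b(\X)\) be a good
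algebra. Then
\[
\BVH(\X;\A)=\BVH(\X)=\BVW(\X;\A)=\BVW(\X;\LIP_b(\X)).
\]
Every function \(f\) in this space satisfies \(|{\bf D}f|_*=|{\bf D}f|_\A=|{\bf D}f|_{\LIP_b(\X)}\), and the common total
mass of these measures is \(\|{\bf D}f\|_{*,\A}=\|{\bf D}f\|_*\).
\end{theorem}
\begin{proof}
\textsc{Step 1.} By Corollary \ref{cor:same}, \(\|{\bf D}u\|_{*,\A}\leq\int\lip_a(u)\,\d\mm\) for all
\(u\in\LIP_\star(\X)\). Lower semicontinuity then gives \(\|{\bf D}f\|_{*,\A}\leq\|{\bf D}f\|_*\) for all \(f\in L^1(\mm)\).
The opposite inequality holds because \(\A\subseteq\LIP_\star(\X)\). Hence \(\BVH(\X;\A)=\BVH(\X)\), with equal
total variations.
\smallskip

\textsc{Step 2.} Let \(f\in\BVW(\X;\A)\). A lower semicontinuous sublinear functional on a Banach space is the
supremum of the continuous linear functionals below it. Thus \(\|{\bf D}f\|_{*,\A}\) is the supremum of
\(\int fg\,\d\mm\) over those \(g\in L^\infty(\mm)\) with \(\int ug\,\d\mm\leq\|{\bf D}u\|_{*,\A}\) for all \(u\in L^1(\mm)\).
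Proposition \ref{prop:HB} applies to each such \(g\), so that
\begin{equation}\label{eq:mass}
\|{\bf D}f\|_{*,\A}\leq\sup_{\|b\|\leq1}\bigg(-\int f\,\div(b)\,\d\mm\bigg)=\sup_{\|b\|\leq1}{\bf L}_f(b)(\X)\leq|{\bf D}f|_\A(\X).
\end{equation}
The suprema are finite because \({\bf L}_f\) is bounded. Hence \(f\in\BVH(\X;\A)\).
\smallskip

\textsc{Step 3.} Let \(f\in\BVH(\X)\) and \(\mu\coloneqq|{\bf D}f|_*\). By Step 1, there are \(f_n\in\A\) with \(f_n\to f\) in
\(L^1(\mm)\) such that the measures \(\mu_n\coloneqq\lip_a(f_n)\mm\) satisfy \(\mu_n(\X)\to\mu(\X)\). By
\eqref{eq:local_tv}, we have \(\mu(U)\leq\liminf_n\mu_n(U)\) for all open sets \(U\). In particular, \(\mu\) is
concentrated on the complete separable set \(\spt(\mm)\), so it is Radon. Moreover, the Portmanteau theorem
applies to \((\mu_n)_n\). For \(b\in\Der^\infty_\infty(\X;\A)\) and \(h\in\A\), it yields
\[
\bigg|\int f\,\div(hb)\,\d\mm\bigg|=\lim_{n\to\infty}\bigg|\int h\,b(f_n)\,\d\mm\bigg|
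\leq\|b\|\lim_{n\to\infty}\int|h|\,\d\mu_n=\|b\|\int|h|\,\d\mu.
\]
As \(\A\) is dense in \(L^1(\mu)\), there is a unique \(\sigma_b\in L^\infty(\mu)\) such that
\begin{equation}\label{eq:sigma}
\int h\,\sigma_b\,\d\mu=-\int f\,\div(hb)\,\d\mm\quad\text{ for every }h\in\A,
\end{equation}
and \(|\sigma_b|\leq\|b\|\) holds \(\mu\)-a.e. By uniqueness, \(\sigma_b\) is linear in \(b\) and \(\sigma_{hb}=h\sigma_b\).
Together with the case \(h=1\) of \eqref{eq:sigma}, this shows that \({\bf L}_f(b)\coloneqq\sigma_b\,\mu\) meets the
requirements of Definition \ref{def:bvw}. Hence \(f\in\BVW(\X;\A)\) and \(|{\bf D}f|_\A\leq\mu\). On the other hand,
Step 1 and \eqref{eq:mass} give \(\mu(\X)\leq|{\bf D}f|_\A(\X)\). Since \(\mu\) is finite, \(|{\bf D}f|_\A=\mu\).
\smallskip

This proves all the assertions involving \(\A\). The remaining ones are the special case of the good algebra
\(\LIP_b(\X)\).
\end{proof}

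We end with the Sobolev counterpart, for which the hypothesis on \(\A\) is also necessary.
\begin{corollary}\label{cor:H11}
Let \((\X,\sfd)\) be complete and let \(\A\) be a unital separating subalgebra of \(\LIP_b(\X)\). Then \(\A\) is good if and
only if \({\rm H}^{1,1}(\X;\A)={\rm H}^{1,1}(\X)\) and each function in this space has the same relaxed slopes with
respect to \(\A\) and to \(\LIP_\star(\X)\).
\end{corollary}
\begin{proof}
The converse of \eqref{eq:mazur} holds for any algebra. Indeed, if \(\lip_a(f_n)\leq G_n\) and \(G_n\to G\) in \(L^1(\mm)\),
then by the Dunford--Pettis theorem a subsequence of \((\lip_a(f_n))_n\) has a weak limit, which is at most \(G\).
The stated condition thus means that \(\Gamma_\A=\Gamma_{\LIP_\star(\X)}\). If \(\A\) is good, this follows from
Corollary \ref{cor:same}. Conversely, it implies that \(\A\) is good, because
\((\sfd_x\wedge r,1)\in\Gamma_{\LIP_\star(\X)}\).
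\end{proof}

\appendix
\section{The total variation measure}\label{app:measure}
The fact that \eqref{eq:local_tv} defines a measure is classical \cite{Mir,AD}. We include a proof, by the usual
partition of unity argument, so that no adaptation to the present conventions is left to the reader.
\begin{proposition}
For \(f\in\BVH(\X)\), let \(\alpha(U)\) be the quantity in \eqref{eq:local_tv}. Then
\(E\mapsto\inf\{\alpha(U)\,|\,U\supseteq E\text{ open}\}\) is a Borel measure extending \(\alpha\).
\end{proposition}
\begin{proof}
By restricting the approximating sequences, one sees that \(\alpha\) is monotone and is superadditive on disjoint
open sets. By Carath\'eodory's criterion, it suffices to prove that \(\alpha(U)\leq\sum_i\alpha(U_i)\) whenever
\(U\) is the union of countably many open sets \(U_i\). We may assume that \(U_i\neq\X\) for all \(i\).

Enumerate the functions \(1\wedge(k\,\sfd(\cdot,\X\setminus U_i)-1)^+\), with \(i,k\geq1\), as \((\zeta_j)_{j\geq1}\), and let
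\(i(j)\) be the index \(i\) corresponding to \(\zeta_j\). Near each point of \(U\), some \(\zeta_j\) is identically \(1\). Thus the
Lipschitz functions \(\eta_j\coloneqq\zeta_j\prod_{l<j}(1-\zeta_l)\) form a locally finite partition of unity on \(U\),
and \(\eta_j\) has support in \(U_{i(j)}\). For each \(i\), take a sequence \((u_{i,n})_n\subseteq\LIP_\star(U_i)\) tending to \(f\) in
\(L^1(\mm|_{U_i})\) with \(\int_{U_i}\lip_a(u_{i,n})\,\d\mm\to\alpha(U_i)\). Along a diagonal subsequence, all the limits
\(a_j\coloneqq\lim_n\int\eta_j\,\lip_a(u_{i(j),n})\,\d\mm\) exist, and \(\sum_ja_j\leq\sum_i\alpha(U_i)\) by Fatou's lemma.
Given \(\varepsilon>0\), choose \(v_j\) among the functions \(u_{i(j),n}\) so that
\[
\int\eta_j\,\lip_a(v_j)\,\d\mm\leq a_j+2^{-j}\varepsilon,\qquad
(1+\Lip(\eta_j;\X))\int_{U_{i(j)}}|v_j-f|\,\d\mm\leq2^{-j}\varepsilon.
\]
Then \(v\coloneqq\sum_j\eta_jv_j\) is locally Lipschitz on \(U\) and \(\int_U|v-f|\,\d\mm\leq\varepsilon\). For \(x\in U\), we
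write \(v=f(x)+\sum_j\eta_j(v_j-f(x))\) and apply \eqref{eq:chain} at \(x\). This gives
\[
\lip_a(v)\leq\sum_j\big(\eta_j\,\lip_a(v_j)+|v_j-f|\,\lip_a(\eta_j)\big),
\]
where the \(j\)-th term is understood to vanish outside \(U_{i(j)}\). Hence
\(\int_U\lip_a(v)\,\d\mm\leq\sum_i\alpha(U_i)+2\varepsilon\). Truncating \(v\) at a sufficiently high level produces a bounded
function with no larger slope and within \(2\varepsilon\) of \(f\) in \(L^1(\mm|_U)\). We conclude by letting \(\varepsilon\to0\).
\end{proof}

\end{document}
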